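\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bb}{\mathbf b}
\newcommand{\nn}{\mathbf n}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\mathsf a}

\title[Principal eigenvalue with large drift]{Principal eigenvalue for planar elliptic operators with large drift: saddle connections and sliding orbits}
\author{Claude}
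\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the principal Neumann eigenvalue of $-\Delta-A\bb\cdot\nabla+c$ in a planar domain as $A\to\infty$. We prove that it converges whenever the drift and the boundary are real analytic and the fixed points are nondegenerate. Nothing is assumed about the direction of the drift on the boundary, the saddle connections, or resonances between saddles. The limit is determined by eigenvalue problems on finite graphs. This extends a theorem of Liu, Lou and Zhou to two situations that they left open, and corrects their formula for families of closed orbits. The result holds for smooth drifts under finiteness conditions, and an example shows that convergence can fail without them.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Omega\subset\R^2$ be a bounded smooth domain with outward unit normal $\nn$, let $\bb$ be a smooth vector field, and let $c\in C(\overline\Omega)$. Our subject is the principal eigenvalue $\lambda(A)$ of
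\begin{equation}\label{eig}
\begin{cases}
-\Delta\varphi-A\bb\cdot\nabla\varphi+c(x)\varphi=\lambda\varphi&\text{in }\Omega,\\
\nabla\varphi\cdot\nn=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Its sign decides, for instance, whether a population carried by a current persists. Since $\min c\le\lambda(A)\le\max c$, the basic question is whether $\lambda(A)$ converges as $A\to\infty$, and to what.

For divergence-free fields tangent to $\partial\Omega$, Berestycki, Hamel and Nadirashvili \cite{BHN} proved that
\begin{equation}\label{bhn}
\lim_{A\to\infty}\lambda(A)=\inf_{\bb\cdot\nabla\phi=0}\frac{\int(|\nabla\phi|^2+c\phi^2)\,\dd x}{\int\phi^2\,\dd x}.
\end{equation}
For the gradient of a Morse function, Chen and Lou \cite{CL} showed that the limit is the least value of $c$ at a local maximum. See \cite{GLZ} for refined expansions, \cite{PZ} for degenerate gradients in one dimension, and \cite{Bai} for nonconvergence caused by infinitely many oscillations of the drift.

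The closest earlier work is by Liu, Lou and Zhou \cite{LLZ}. They treat general planar drifts with $\bb\cdot\nn<0$ on $\partial\Omega$, whose limit set consists of hyperbolic fixed points, limit cycles, homoclinic loops at a single saddle, and families of closed orbits bounded by periodic orbits. They leave open the removal of the boundary assumption and the case of connections between several saddles. The following example shows that the limit is then no longer determined by the phase portrait.

\smallskip
{\it Example.} Let $\Omega=\{|x|<2\}$ and, for $a>0$,
\[
\bb(x)=\big(1-|x|^2-ax_2^2,\ ax_1x_2\big).
\]
For every $a$, the saddles $(\pm1,0)$ are joined by a diameter and two half circles, and each open half of the unit disc is filled by closed orbits around a center. Label these orbits by $h=|x_2|(1-|x|^2)^{a/2}$, and let $u_\pm(h)$ be the unknowns of the averaged equation \eqref{edge} below in the two halves.

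\begin{proposition}\label{example}
In this example $\lambda(A)\to\min\{c(-2,0),\Lambda_a\}$, where $\Lambda_a$ is the least eigenvalue of the averaged equations under the following conditions.
\begin{itemize}
\item[(i)] If $a<4$: $u_+(0)=u_-(0)=0$.
\item[(ii)] If $a=4$: $u_+(0)=u_-(0)$ and $u_+'(0)+u_-'(0)=k\,u_+(0)$, with a constant $k>0$.
\item[(iii)] If $a>4$: $u_+(0)=u_-(0)$ and $u_+'(0)+u_-'(0)=0$.
\end{itemize}
\end{proposition}

Our aim is to settle both problems left open in \cite{LLZ}. In particular, we prove that $\lambda(A)$ converges for all real-analytic data with nondegenerate fixed points, and that this statement is false for $C^\infty$ data.

The proof is probabilistic and draws on several sources. Diffusions on graphs as limits of Hamiltonian flows are due to Freidlin and Wentzell \cite{FW}; see also \cite{FWe}. The sliding dynamics \eqref{system} is used by Piatnitski, Rybalko and Rybalko \cite{PRR} for potentials as large as the drift. Noisy passages near saddles were studied by Stone and Holmes \cite{SH} and by Bakhtin \cite{Ba}. Bakhtin, Chen and Pajor-Gyulai \cite{BCP} proved that rare transitions along a finite chain of saddles have power asymptotics, and that they are produced by long stays near a saddle. They also described, without proofs, the resulting hierarchy of time scales in exponentially attracting networks. We use their mechanism, with a direct proof of the estimates we need, together with the familiar elimination of fast states from a Markov chain with rare transitions (compare \cite{FK}). Our networks need not attract. They may border families of closed orbits, and they may slide along $\partial\Omega$.

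Section \ref{S2} states the results. Sections \ref{S3}, \ref{S4} and \ref{S5} treat fixed points, closed orbits and saddle connections. The main theorem is proved in Section \ref{S6}, and Section \ref{S7} discusses degenerate cases. Corollary \ref{analytic} and Propositions \ref{example} and \ref{explicit} are proved in the appendix.

\section{\bf Preliminaries and main results}\label{S2}

When $\bb$ may point outward, the relevant dynamics is
\begin{equation}\label{system}
\dot x=\bb(x)-(\bb(x)\cdot\nn(x))^+\,\nn(x)\,\mathbf 1_{\partial\Omega}(x).
\end{equation}
It generates a continuous semiflow $\Phi^t$ on $\overline\Omega$ \cite{LS}. An orbit \emph{slides} while it lies in the part of $\partial\Omega$ where $\bb\cdot\nn>0$.

\begin{definition}
(1) A fixed point of \eqref{system} in $\Omega$ is \emph{nondegenerate} if $\det D\bb\ne0$ there. A fixed point on $\partial\Omega$ is nondegenerate if $\bb\cdot\nn>0$ there and the tangential component of $\bb$ has a simple zero.

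(2) A \emph{saddle} $p$ is either an interior fixed point with eigenvalues $\alpha_p>0>-\beta_p$, or a nondegenerate boundary fixed point that repels along $\partial\Omega$, at a rate $\alpha_p$. In the first case we set $\rho_p=\beta_p/\alpha_p$. Every saddle has two unstable branches.

(3) Form the directed graph whose vertices are the saddles and whose edges are the unstable branches that end at a saddle. A \emph{network} is a strongly connected component of this graph, possibly a single saddle, viewed as a subset of $\overline\Omega$. An unstable branch of one of its saddles that is not contained in it is a \emph{leaving branch}. A \emph{cell} is a closed chain of edges, together with a side on which the nearby orbits stay in $\Omega$ and follow the whole chain.

(4) A side of a closed orbit of $\bb$ is \emph{blocked} if the orbit touches $\partial\Omega$ on that side. On an unblocked side, in a cell, and around an interior fixed point with nonzero imaginary eigenvalues, there is a return map $P(h)$, where $h>0$ is a small transversal coordinate. We use the words \emph{stable}, \emph{unstable} and \emph{periodic} when $P(h)<h$, $P(h)>h$ and $P(h)=h$, respectively, for all small $h$. A cell is \emph{parabolic} if $P(h)/h\to1$ as $h\to0$.
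\end{definition}

\begin{hypothesis}\label{hyp}\leavevmode
\begin{itemize}
\item[(H1)] Every fixed point of \eqref{system} is nondegenerate or asymptotically stable.
\item[(H2)] On each component of $\partial\Omega$, the function $\bb\cdot\nn$ has finitely many zeros or vanishes identically. The union of the closed orbits contained in $\Omega$ has finitely many components.
\item[(H3)] Every parabolic cell is periodic or satisfies $P(h)-h\sim d\,h^\nu|\log h|^{\nu'}$ for some $d\neq0$, $\nu>1$ and $\nu'\ge0$.
\end{itemize}
\end{hypothesis}

Under (H1) and (H2), each return map is stable, unstable or periodic. There are finitely many \emph{period annuli}, that is, maximal open annuli in $\Omega$ filled by closed orbits. By Poincar\'e--Bendixson theory \cite[Chapter 2]{R}, each end of such an annulus is a center, a closed orbit or a periodic cell. We call \emph{nodes} the networks, the remaining fixed points, and the closed orbits that lie in no period annulus. They are finite in number. Let $\mathcal R$ be the union of the nodes and the period annuli, and let $\K_1,\dots,\K_m$ be its connected components.

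We now describe the limit problem on a component. On a period annulus choose a first integral $H$ without critical points. Integrating in time over the orbit $\{H=h\}$, of period $T(h)$, set
\[
D(h)=\oint|\nabla H|^2\dd t,\qquad B(h)=\oint\Delta H\,\dd t,\qquad \bar c(h)=\frac1{T(h)}\oint c\,\dd t .
\]
On the $j$th annulus the unknown is a bounded solution of
\begin{equation}\label{edge}
-Du_j''-Bu_j'+T\bar c\,u_j=\Lambda Tu_j .
\end{equation}
This equation does not depend on the choice of $H$. Near an end we take for $h$ a positive transversal coordinate that vanishes at the end. For a cell, the transversal is placed on a \emph{tight} edge, meaning one to which the closed orbits come closest, up to a constant factor.

Each network will carry a finite, possibly empty, set of \emph{vertices} $v$, with unknown numbers $u_v$. Some of its periodic cells are \emph{attached} to a vertex, which we write $j\sim v$. The conditions at the ends of the annuli are:
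\begin{itemize}
\item at a center, none;
\item at a closed orbit, $u_j(0)=0$ if its other side is unstable, and $u_j'(0)=0$ if that side is stable or blocked;
\item at a cell, $u_j(0)=u_v$ if $j\sim v$, and $u_j(0)=0$ if the cell is not attached.
\end{itemize}
At each vertex we require
\begin{equation}\label{vertex}
-\sum_{j\sim v}\gamma_ju_j'(0)+\sum_{v'}q_{vv'}(u_v-u_{v'})+k_vu_v+\sum_pm_{vp}\,c(p)\,u_v=\Lambda\sum_pm_{vp}\,u_v ,
\end{equation}
where $v'$ and $p$ run over the vertices and the saddles of the same network. Here $\gamma_j>0$ and $q_{vv'},k_v,m_{vp}\ge0$. Moreover $\sum_pm_{vp}>0$ if no cell is attached to $v$.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}. For each network there are vertices, attachments and coefficients as above, independent of $c$, such that for every $c\in C(\overline\Omega)$
\[
\lim_{A\to\infty}\lambda(A)=\min_{1\le i\le m}\Lambda(\K_i),
\]
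where $\Lambda(\K)$ is defined as follows.
\begin{itemize}
\item[(i)] If $\K$ is an asymptotically stable fixed point, in $\Omega$ or on $\partial\Omega$, then $\Lambda(\K)=c(\K)$.
\item[(ii)] If $\K$ is an asymptotically stable closed orbit, which may touch or slide along $\partial\Omega$, then $\Lambda(\K)$ is the time average of $c$ over $\K$.
\item[(iii)] If $\K$ contains a network or a period annulus, then $\Lambda(\K)$ is the least $\Lambda$ for which the limit problem on $\K$ has a nonzero nonnegative solution. It is $+\infty$ if there is no such $\Lambda$.
\item[(iv)] In all other cases $\Lambda(\K)=+\infty$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{analytic}
If $\bb$ and $\partial\Omega$ are real analytic, then {\rm(H1)} implies {\rm(H2)} and {\rm(H3)}. Thus under {\rm(H1)} alone, $\lambda(A)$ converges for every $c\in C(\overline\Omega)$.
\end{corollary}

The vertices are produced by a finite procedure in Section \ref{S5}. Its outcome is explicit in many cases.

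\begin{proposition}\label{explicit}
Assume Hypothesis \ref{hyp}, and let $\N$ be a network.
\begin{itemize}
\item[(i)] $\N$ has no vertex if each of its saddles has a leaving branch. This covers isolated saddles, single loops and simple heteroclinic cycles. It also has none if $\N\subset\Omega$ and all $\rho_p<1$.
\item[(ii)] Let $\N\subset\Omega$ and all $\rho_p\ge1$. If $\N$ has a leaving branch or an unstable cell, it has no vertex. Otherwise it has exactly one, $k_v=0$, and every periodic cell is attached. In this case:
\begin{itemize}
\item[(a)] If some cell is periodic, then all $m_{vp}=0$. If all cells are periodic, their first integrals can be scaled so that $|\nabla H|$ agrees on the two sides of each edge, and then one can take $\gamma_j=D_j(0+)$.
\item[(b)] If no cell is periodic, then $\Lambda(\N)=\sum_p m_{vp}c(p)/\sum_p m_{vp}$. One can take $m_{vp}=1/\alpha_p$ if all $\rho_p>1$. If one parabolic cell has a larger exponent $\nu$ than all others and passes $n_p$ times by $p$, one can take $m_{vp}=n_p/\alpha_p$.
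\end{itemize}
\end{itemize}
\end{proposition}

Condition (H3) cannot be omitted.

\begin{theorem}\label{counter}
There are a smooth domain $\Omega$ and points $p_\pm\in\Omega$ with the following property. Whenever $c(p_+)\ne c(p_-)$, there is a $C^\infty$ field with $\bb\cdot\nn<0$ on $\partial\Omega$, with five fixed points, all hyperbolic, and with no closed orbit, such that $\lambda(A)$ has no limit.
\end{theorem}

\begin{remark}
The theorem of \cite{LLZ} is stated for $C^1$ fields and does not require centers to be nondegenerate. Apart from this, Theorem \ref{main} and Propositions \ref{explicit} and \ref{flat} cover all five kinds of components considered there.

The values agree, except for families of closed orbits. For these, \cite[Theorem 2.1(iv)]{LLZ} uses the quotient \eqref{bhn} on $\K$, which needs correction when $\nabla\cdot\bb\ne0$. Indeed, \eqref{edge} is the Euler--Lagrange equation of that quotient with $\dd x$ replaced by $D^{-1}\exp(\int B/D)\,\dd t\,\dd h$. For example, let $\Omega=\{|x|<2\}$, $c=x_1$ and
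\[
\bb=(3+x_1)^{-1}(-x_2,x_1)-\psi(|x|)\,x,
\]
where $\psi$ is smooth, zero on $[0,1]$ and positive beyond. The quotient \eqref{bhn} on the unit disc has infimum $0$. But $\bar c=|x|^2/6$. So the true limit is the first Neumann eigenvalue of $-\Delta+|x|^2/6$ in the unit disc, which is positive.
\end{remark}

\section{\bf Case of fixed points and stable cycles}\label{S3}

We first fix the setting for Sections \ref{S3}--\ref{S6}. Put $\sigma=A^{-1/2}$ and $L=\log(1/\sigma)$. A quantity is \emph{negligible} if it is $O(\sigma^N)$ for every $N$. The letters $C$ and $c_0$ denote positive constants independent of $\sigma$. Let $X$ be the reflected diffusion
\[
\dd X=\bb(X)\,\dd t+\sqrt2\,\sigma\,\dd W-\nn(X)\,\dd l ,
\]
where $l$ is the boundary local time. For bounded $T$ and $X_0=x$,
\begin{equation}\label{close}
\PP\Big(\sup_{t\le T}|X_t-\Phi^tx|>r\sigma\sqrt T\Big)\le Ce^{-c_0r^2}.
\end{equation}
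To see this, follow \cite{LS} and choose $\psi$ with $\nabla\psi=\nn$ on $\partial\Omega$. For large $C$, reflection can only decrease $Z=e^{C\psi(X_t)+C\psi(\Phi^tx)}|X_t-\Phi^tx|^2$. Now apply It\^o's formula and Gronwall's lemma to $(Z+\sigma^2T)^{1/2}$.

Along a sequence $A\to\infty$, from which we freely extract subsequences, we consider solutions $0\le u_A\le1$ of the Neumann problem for
\begin{equation}\label{uA}
-\Delta u_A-A\bb\cdot\nabla u_A=f_A:=g_A+(\mu_A-c)u_A,
\end{equation}
with constants $\mu_A\to\mu$ and $g_A\to g\ge0$. For integrable stopping times $T_1\le T_2$,
\begin{equation}\label{dynkin}
u_A(X_{T_1})=\EE\Big[u_A(X_{T_2})+\sigma^2\int_{T_1}^{T_2}f_A(X_t)\,\dd t\ \Big|\ \mathcal F_{T_1}\Big].
\end{equation}
We call $\sigma^2(T_2-T_1)$ the \emph{slow time} of the interval. Let $\bar u(x)=\limsup_{A\to\infty,\,x'\to x}u_A(x')$. This function is upper semicontinuous. By \eqref{close} and \eqref{dynkin} it is nondecreasing along orbits, so
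\begin{equation}\label{mono}
\bar u(x)\le\max_{\omega(x)}\bar u .
\end{equation}

For a component $\K$, let $\mathcal E(\K)$ be the union of its leaving branches and of thin open collars along its unstable sides and cells. If $\K$ is a repelling fixed point, let $\mathcal E(\K)$ be a small punctured neighborhood. Put $\theta(\K)=\sup_{\mathcal E(\K)}\bar u$, with $\sup\emptyset=0$. Write $\K\to\K'$ if $\omega(x)\subset\K'$ for some $x\in\mathcal E(\K)$.

\begin{lemma}\label{order}
Every $\omega$-limit set lies in some $\K_i$. The relation $\to$ has no cycles, including cycles of length one.
\end{lemma}

\begin{proof}
An orbit that slides at arbitrarily large times either stays in one component of $\{\bb\cdot\nn>0\}$ or passes twice through a zero of $\bb\cdot\nn$. So it converges to a fixed point or is eventually periodic. Any other orbit is eventually an orbit of $\bb$, and the Poincar\'e--Bendixson theorem applies. Thus every orbit converges to a fixed point, merges with a closed orbit, or spirals onto a stable side or cell.

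Suppose that some orbits form a cycle for $\to$. If one of them spirals at either end, it crosses a closed transversal curve in $\Omega$. Such a curve can be crossed in one direction only. It misses $\mathcal R$, because each nonfixed point of $\mathcal R$ lies on a closed oriented curve made of orbits. The cycle could then not close. Repelling fixed points are excluded too. Hence the cycle consists of leaving branches that do not spiral.

Choose one closed orbit in each period annulus. These curves cut $\overline\Omega$ into regions; fix a region that contains a branch of the cycle. Whenever the cycle leaves the region through one of the curves, it returns through the same curve, by the Jordan curve theorem. Deleting these detours gives a cycle in which each branch ends in the node from which the next one starts. These nodes are networks, and with the branches they form a strongly connected graph. So the branches are not leaving, a contradiction.
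\end{proof}

\begin{lemma}\label{attr}
Let $\K$ be an asymptotically stable compact invariant set with exactly one invariant probability measure, and let $\bar c$ be the mean of $c$ for that measure. Then $\limsup\lambda(A)\le\bar c$. If $g=0$ and $\mu<\bar c$, then $\bar u=0$ on $\K$.
\end{lemma}

\begin{proof}
Given $\ep>0$, choose a compact neighborhood $O$ of $\K$ and $T>0$ such that $\Phi^TO\subset\operatorname{int}O$, and such that the average of $c(\Phi^tx)$ over $[0,T]$ is within $\ep$ of $\bar c$ for $x\in O$. Let $t=T\lceil A/T\rceil$ and $X_0\in O$. By \eqref{close}, outside an event of negligible probability, $X_t\in O$ and the average of $c(X)$ over $[0,t]$ is within $2\ep$ of $\bar c$. The Feynman--Kac formula, applied at a minimum point in $O$ of the principal eigenfunction, gives $1\ge(1-o(1))e^{\lambda(A)-\bar c-2\ep}$. Applied to $u_A$ with $g=0$, it gives $\max_Ou_A\le e^{\mu-\bar c+2\ep}\max_Ou_A+o(1)$.
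\end{proof}

A fixed point that is neither a saddle nor asymptotically stable is interior, and it is repelling or a center.

\begin{lemma}\label{source}
At such a point $p$ there are arbitrarily small neighborhoods $O$ with $\bar u(p)\le\max_{\partial O}\bar u+C(\operatorname{diam}O)^2$. In particular $\bar u(p)\le\theta(\{p\})$ if $p$ is repelling.
\end{lemma}

\begin{proof}
It suffices to find $F\in C^2$ with a nondegenerate minimum at $p$ and $\bb\cdot\nabla F\ge0$. It\^o's formula then bounds the mean slow time spent in a small sublevel set $O$ by $C(\operatorname{diam}O)^2$, and \eqref{dynkin} applies.

If $p$ is hyperbolic, take a quadratic form. Otherwise, use polar coordinates $(r,\vartheta)$ in which the linear part is a rotation. The system is smooth in these coordinates up to $r=0$, and $\dot\vartheta>0$. For $0\le\vartheta\le2\pi$, let $h$ be the value of $r$ at which the orbit meets $\vartheta=0$. Let $\chi(\vartheta)$ increase from $0$ to $1$ and be constant near both ends. Then $H=h+\chi(\vartheta)(P(h)-h)$ is smooth and periodic in $\vartheta$, $H=r+O(r^2)$, and $\bb\cdot\nabla H\ge0$. Take $F=H^2$.
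\end{proof}

\section{\bf Case of closed orbits}\label{S4}

\begin{lemma}\label{aver}
In each period annulus, a subsequence of $u_A$ converges locally uniformly to a function $u_j(H)$, and
\begin{equation}\label{edgeg}
-Du_j''-Bu_j'=T\big(g+(\mu-\bar c)u_j\big).
\end{equation}
\end{lemma}

\begin{proof}
Define $\varrho>0$ by $\varrho\,\dd x=\dd t\,\dd H$, so that $\nabla\cdot(\varrho\bb)=0$. Let $\psi$ be smooth with compact support. Testing \eqref{uA} with $\varrho\psi(H)^2u_A$ removes the drift term and bounds $u_A$ in $H^1_{\rm loc}$. Dividing \eqref{uA} by $A$ shows that a weak limit is a function of $H$. Testing with $\varrho\psi(H)$ gives \eqref{edgeg}.

Fix a level $h$ and a small $\ep>0$. By Fubini's theorem there are levels $h_A^\pm\in h\pm[\ep,2\ep]$ on which $u_A-u_j(H)$ is bounded in $H^1$ and tends to $0$ in $L^2$, hence uniformly. By It\^o's formula for $(H-h)^2$, the mean slow time needed to reach one of these levels from between them is $O(\ep^2)$. Now \eqref{dynkin} gives locally uniform convergence.
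\end{proof}

A closed orbit that slides absorbs all nearby orbits, so it is asymptotically stable. The same conclusion holds if each of its sides is stable or blocked. We turn to the other closed orbits.

\begin{lemma}\label{cycle}
Let the closed orbit $\Gamma\subset\K$ be a node that is not asymptotically stable. If it has an unstable side, then $\bar u\le\theta(\K)$ on $\Gamma$. Otherwise it is an end of a period annulus, $u_j'(0)=0$, and $\bar u\le u_j(0)$ on $\Gamma$.
\end{lemma}

\begin{proof}
Take a transversal, through a point of $\Gamma\cap\partial\Omega$ if there is one. Choose its coordinate $h$ so that the side $h>0$ is periodic if $\Gamma$ has such a side, and unstable otherwise. Extend $h$ as a first integral of $\bb$ to the universal cover of a neighborhood of $\Gamma$. Follow $h(X_t)$, and replace $h$ by $P(h)$ each time a turn is completed. Besides these jumps and a reflection term, the resulting process has drift $O(\sigma^2)$ and quadratic variation comparable to $\sigma^2\dd t$.

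{\it Case 1: the side $h<0$ is stable or blocked.} All jumps and the reflection term increase $h$; in the blocked case this is because $h\ge0$ on the transversal. It\^o's formula for $(h+\ep)^2$ shows that the mean slow time to leave $\{|h|<\ep\}$ is $O(\ep^2)$. If the initial value exceeds $-\ep^2$, then by \eqref{close} the exit is on the side $h>0$ with probability tending to $1$. If that side is unstable, \eqref{dynkin} gives $\bar u\le\theta(\K)$ on $\Gamma$. If it is periodic, we get $\bar u\le u_j(\ep)+C\ep^2$ on $\Gamma$ and $|u_j(0)-u_j(\ep)|\le C\ep^2$. Since \eqref{edgeg} is regular at this end, $u_j'(0)=0$.

{\it Case 2: the side $h<0$ is unstable.} The jumps increase $h^2$, so the mean slow time to leave $\{|h|<\ep\}$ is again $O(\ep^2)$. This suffices if both sides are unstable. If the side $h>0$ is periodic, the jumps decrease $h$. Starting near $\Gamma$, the process then leaves $(-\ep^2,\ep)$ through $\ep$ with probability $O(\ep)$. Thus $\bar u\le\theta(\K)+C\ep$ on $\Gamma$.
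\end{proof}

\section{\bf Case of saddle connections}\label{S5}

Fix a network $\N\subset\K$. The purpose of this section is to prove the following.

\begin{proposition}\label{net}
There are vertices, attachments and coefficients as in Section \ref{S2}, depending only on $\bb$ and $\Omega$, with the following property. Along a subsequence there are numbers $u_v\ge\liminf\min u_A$ and $\theta_v\in[0,\theta(\K)]$ such that $u_j(0)=u_v$ for $j\sim v$,
\begin{equation}\label{vertexg}
-\sum_{j\sim v}\gamma_ju_j'(0)+\sum_{v'}q_{vv'}(u_v-u_{v'})+k_v(u_v-\theta_v)=\sum_pm_{vp}\big(g+(\mu-c(p))u_v\big),
\end{equation}
and $\bar u\le\max\{\theta(\K),\max_vu_v\}$ on $\N$.
\end{proposition}

We record the process at the passages that come within about $\sigma$ of a stable branch. This gives a Markov chain on finitely many lines. We find the exact order of each of its transitions, and then remove the lines on which no slow time is spent. Those that remain are the vertices.

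\subsection{Passage near one saddle}
Near an interior saddle there are smooth coordinates $(x,y)\in[-2,2]^2$ in which
\begin{equation}\label{normal}
\dot x=x(\alpha+xyf_1),\qquad\dot y=y(-\beta+xyf_2),\qquad|xyf_i|\le\tfrac12\min\{\alpha,\beta\}.
\end{equation}
To obtain them, straighten the invariant manifolds, multiply each coordinate by suitable positive functions of $x$ and of $y$, and rescale. The \emph{sections} are $\{y=\pm1\}$.

Near a boundary saddle, let $x$ be the first integral of $\bb$ whose restriction to $\partial\Omega$ turns the sliding motion into $\dot x=\alpha x$. Let $y$ be the time needed to reach $\partial\Omega$. There is one section $\{y=y_0\}$, and we put $\rho=1$. Every section carries the coordinate $z=x$, and only small $|z|$ is considered.

A \emph{corner} is a section together with a sign of $z$. It leads to one unstable branch. Suppose this branch is an edge of $\N$. The corner is \emph{collapsing} if the edge slides, or touches $\partial\Omega$ on the side of the corner; orbits through such a corner merge with the edge. Otherwise the corner $s$ is \emph{ordinary}. It then has a successor, and the deterministic transition is $|z|\mapsto(\kappa_s+o(1))|z|^{\rho_s}$ with $\kappa_s>0$. The successor map is injective, and its cycles are the cells. Along a chain of corners we orient the sections so that the corners are positive.

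A \emph{step} of $X$ starts on a section and runs until $|x|=1$. If the branch reached is leaving, the process \emph{escapes} and is stopped. Otherwise the step continues to the section on that edge, which it meets at a point $z'$. A variable is called \emph{sub-Gaussian} if its tails, conditionally on the past, are at most $Ce^{-c_0r^2}$.

\begin{lemma}\label{step}
On an enlarged probability space, each step has an event of probability $O(e^{-c_0L^2})$, called failure, at which the process is stopped, and a variable $\zeta=z+\sigma\xi$, with the following properties.
\begin{itemize}
\item[(a)] $\xi$ is sub-Gaussian. There is a nondegenerate centered Gaussian $\xi^0$ such that, uniformly in $z$ and in Borel sets $I$,
\[
\PP(\zeta/\sigma\in I)=(1+o(1))\,\PP(z/\sigma+\xi^0\in I)+O(e^{-c_0L^2}).
\]
\item[(b)] Barring failure, the step takes the corner $s$ given by the sign of $\zeta$, and it lasts $\alpha^{-1}\log(1/|\zeta|)+O(1)\le2L^3$.
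\item[(c)] Barring failure, $z'=(\kappa_s+o(1))|\zeta|^\rho+\sigma\eta$ if $s$ is ordinary, and $z'=\sigma\eta$ if $s$ is collapsing. Here $o(1)$ refers to $|z|+\sigma\to0$, the variable $\eta$ is sub-Gaussian given $\zeta$, and $|\xi|+|\eta|\le CL$.
\item[(d)] Let $z\to0$ and $|\zeta|^\rho/\sigma\to t$, where $t=\infty$ is allowed if $s$ is collapsing. Then the conditional law of $z'/\sigma$ converges to a law with positive density that depends only on $s$ and $t$. If the edge lies in $\Omega$, this law is Gaussian, with mean $\kappa_st$ and a variance depending only on the edge.
\end{itemize}
\end{lemma}

\begin{proof}
Consider first an interior saddle and the section $y=1$. It\^o's formula adds terms $\sigma\,\dd M^i+O(\sigma^2)\dd t$ to \eqref{normal}, where $M^1,M^2$ are martingales. Let $\tau$ be the first time at which $|x|\ge\sigma L^2$. We declare failure if $\tau>L^3$. We also do so if, before $\tau$ or after $\tau$, some $M^i$ oscillates by more than $L$ within unit time.

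{\bf Step 1.} Up to time $\tau$ we have $y=e^{-\beta t}+O(\sigma L^C)$. Hence $Y=x/\sigma$ satisfies
\[
\dd Y=(\alpha Y+O(\sigma L^C))\dd t+\dd M^1,\qquad \dd\langle M^1\rangle=(\varsigma(t)+O(\sigma L^C))\dd t,
\]
where $\varsigma$ is deterministic and lies between two positive constants. Let $\xi^0_t$ be a centered Gaussian of variance $\int_t^\infty\varsigma(r)e^{-2\alpha r}\dd r$, independent of $X$. Put
\[
\phi(t,Y)=\PP(e^{-\alpha t}Y+\xi^0_t\in I)+e^{-L^2}.
\]
Then $\phi_t+\alpha Y\phi_Y+\frac12\varsigma\phi_{YY}=0$. As a function of $Y$, the first term of $\phi$ is the convolution of an indicator with a Gaussian of variance comparable to $1$. Splitting the Gaussian integral at $CL$ gives $|\phi_Y|+|\phi_{YY}|\le CL^2\phi$.

Thus $\phi(t,Y_t)$ has drift $O(\sigma L^C)\phi$, and its mean at time $\tau$ or at failure is $(1+o(1))\phi(0,z/\sigma)$. The choice $I=[-e^{-L^2},e^{-L^2}]$ bounds the probability that $\tau>L^3$. Setting
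\[
\zeta=e^{-\alpha\tau}x_\tau+\sigma\xi^0_\tau,
\]
we obtain the formula in (a). Add to failure the events $|\xi|>L$ and $e^{\alpha\tau}|\xi^0_\tau|>L$, and set all noise variables to zero on failure. Then $\xi$ is sub-Gaussian and $\zeta=e^{-\alpha\tau}x_\tau(1+O(1/L))$.

{\bf Step 2.} For $t\ge\tau$, variation of constants gives
\begin{align*}
x_t&=x_\tau e^{\int_\tau^t(\alpha+xyf_1)}(1+O(1/L)),\\
y_t&=e^{\int_0^t(-\beta+xyf_2)}+\sigma\int_0^te^{\int_r^t(-\beta+xyf_2)}\dd M^2_r+O(\sigma^2).
\end{align*}
The noise integrals are defined pathwise by integration by parts, and they are $O(L)$. It follows that $\int|xy|\,\dd t=o(1)$. So $|x|$ reaches $1$ at time $T_0+o(1)$, where $T_0=\alpha^{-1}\log(1/|\zeta|)$, and at that time $y=(1+o(1))|\zeta|^\rho+\sigma\eta_1$.

The noise before $\tau$ contributes $o(1)$ to $\eta_1$, because $T_0-\tau\ge c_0L$ if $\tau>0$. The rest is bounded by a geometrically weighted sum of the oscillations of $M^2$ over the unit intervals preceding $T_0+1$, so it is sub-Gaussian. Up to $o(1)$ in probability it equals $\int_\tau^{T_0}e^{-\beta(T_0-r)}\dd M_r^2$. The bracket of this integral tends to a constant, since $X$ follows the unstable branch near time $T_0$. Hence $\eta_1$ is asymptotically a centered Gaussian.

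{\bf Step 3.} The rest of the step takes bounded time. Declare failure if $X$ deviates from the deterministic orbit by more than $\sigma L$. The deterministic transition is Lipschitz in $y$. For $y\ge0$ it is $(\kappa_s+o(1))y$ or $0$. So \eqref{close} gives (b) and (c).

For (d), measure the distance to the edge by local first integrals, divided by $\sigma$. Between contacts with $\partial\Omega$, an independent centered Gaussian is added in the limit. In a time interval of length $T$ around an isolated contact, or around the end of a sliding arc, the noise contributes $O(\sqrt T)$ by \eqref{close}. The deterministic map there is $w\mapsto\max\{w,0\}$, $\min\{w,0\}$ or $0$. Let $T\to0$. The limit has a positive density, since the last piece of the edge lies in $\Omega$.

{\bf Step 4.} At a boundary saddle put $\dd l'=\dd l/(\bb\cdot\nn)$. Up to the same noise terms, $\dd x=\alpha x\,\dd l'$ and $\dd y=-\dd t+\dd l'$. Skorokhod's formula gives $l'_t=(t-y_0)^++O(\sigma L^C)$ and $y_t=(y_0-t)^++O(\sigma L^C)$. So Step 1 and the first formula of Step 2 apply to $xe^{\alpha(t-l'_t)}$. Both branches slide, and Step 3 completes the proof.
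\end{proof}

\subsection{Marked steps}
Suppose that step $0$ is marked and takes the corner $s_0$. Let $s_1,s_2,\dots$ be the successors of $s_0$, and put $R_0=1$ and $R_j=\rho_{s_0}\cdots\rho_{s_{j-1}}$. Call step $j\ge1$ \emph{forced} if $s_{j-1}$ is collapsing or $R_j>1$. The next \emph{marked} step is the first one that is forced or has $\zeta_j<\sigma$. Until then the process follows the chain $(s_j)$.

The \emph{state} of a marked step is $w=z/\sigma$. Its \emph{label} $\la$ consists of its section and of the interval, $\R$, $(-\infty,1)$ or $(-1,\infty)$, in which $\zeta/\sigma$ was required to lie. By Lemma \ref{step}(c), if the next marked step is step $j$, its state satisfies
\begin{equation}\label{wbound}
|w'|\le1+|\xi_j|+|\eta_{j-1}|.
\end{equation}
We count $|w'|>L^{3/4}$, which has negligible probability, as a failure. Labels and states form a Markov chain, with substochastic kernels $Q_{\la\la'}(w,\dd w')$. A \emph{run} lasts from the end of one marked step to the end of the next, or until the process is stopped.

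If the chain $(s_j)$ meets neither a forced step nor a leaving branch, it is a cell, with $n$ corners say. Then all $R_j\le1$, and $P(h)\sim\kappa h^{R_n}$. A \emph{turn} consists of $n$ steps. Fix a small $\delta>0$, and stop the process when a turn ends at $z\ge\delta$. In a periodic cell use instead the level of the closed orbit $\{H=\delta\}$. In an unstable cell this stop counts as an escape. In a stable cell it has negligible probability and counts as a failure.

The corner $s_0$ is of one of five types:
\begin{itemize}
\item[I.] a forced step comes first, or $R_n=1$ and $\kappa<1$;
\item[II.] a leaving branch comes first, or $R_n<1$, or $R_n=1$ and $\kappa>1$;
\item[III.] all $R_j\le1$, and the cell is parabolic and stable;
\item[IV.] all $R_j\le1$, and the cell is parabolic and unstable;
\item[V.] all $R_j\le1$, and the cell is periodic.
\end{itemize}
Put $\ell=(\sigma^2L^{-\nu'})^{1/(\nu+1)}$ in types III and IV, and $\ell=1$ in type V. In types III and IV, this is the distance at which $P(h)-h$ balances the noise.

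\begin{lemma}\label{parab}
Let $s_0$ be of type {\rm III}, {\rm IV} or {\rm V}. Start at $h=\sigma w$ on its section, and observe the position after each turn until a step has $\zeta<\sigma$. There are $\ep_0,\varkappa>0$ and a continuous function $V>0$ with the following properties.
\begin{itemize}
\item[(a)] Let $\max\{h,\sigma\}\le y\le\ep_0\ell$. The level $y$ is reached with probability at most $C(h^++\sigma)/y$. The mean number of turns until this happens or the observation ends is at most $C(h^++\sigma)y/\sigma^2$. In type {\rm V}, the mean slow time below $\{H=\delta\}$ is at most $C(h^++\sigma)\delta^{1/2}$.
\item[(b)] For fixed $\ep\le\ep_0$, the level $\ep\ell$ is reached with probability $\frac{\sigma}{\ep\ell}V(w)(1+O(\ep^\varkappa)+o(1))$.
\item[(c)] In types {\rm III} and {\rm IV}, the mean number of turns is at most $C\min\{(1+w^+)\ell/\sigma,\ \ell^2/\sigma^2\}$. In type {\rm IV}, the escape probability is asymptotic to a positive multiple of $V(w)\sigma/\ell$. In type {\rm III}, the mean number of turns is asymptotic to a positive multiple of $V(w)\ell/\sigma$, and the share of those with $h/\ell\notin[\ep,1/\ep]$ tends to $0$ with $\ep$.
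\end{itemize}
The asymptotics are locally uniform in $w$. In type {\rm V}, moreover,
\begin{equation}\label{coef}
D(0+)>0,\qquad B(h)=O(h^{2\varkappa-1}),\qquad T(h)=O(|\log h|),
\end{equation}
so bounded solutions of \eqref{edgeg} are $C^1$ up to $h=0$.
\end{lemma}

\begin{proof}
{\bf Step 1. The first integral.} Along one turn, let $H$ be the first integral that equals $z$ on the final section. In the box of $s_j$, the orbits satisfy $\dd\log x/\dd\log y=-1/\rho+xyf$ with $f$ smooth. Along such an orbit $xy=O(H^{c_0})$, and $\log y$ ranges over an interval of length $O(|\log H|)$. In logarithmic coordinates, each transition along an edge is a translation up to a term that is $O(H^{c_0})$ in $C^2$. Differentiating twice and composing, we get
\[
H=C_j\,x^{1/R_j}y^{1/R_{j+1}}e^E ,
\]
where $E$ and its first two derivatives in $(\log x,\log y)$ are $O(H^{c_0})$.

Both exponents are at least $1$, and $x\ge c_0H^{R_j}$, $y\ge c_0H^{R_{j+1}}$. The leading term of $H_{xx}$ vanishes when $R_j=1$, and likewise for $H_{yy}$. Therefore
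\[
|\nabla H|\le C(x+y),\qquad|\nabla^2H|\le CH^{3\varkappa-1}
\]
for some $\varkappa\in(0,1/4)$. Between the boxes the same bounds hold, with $1$ in place of $x+y$. Moreover $|\nabla H|$ has a limit on each edge, which is nonzero exactly on the tight edges. Hence $\oint|\nabla H|^2\dd t\to D_0>0$, and \eqref{coef} follows.

{\bf Step 2. One turn.} Let $w\ge M$, with $M$ large. Let $Y$ be the increment of $H(X_t)$ until the turn ends, a failure occurs, or $H$ leaves $[h/2,2h]$. By Lemma \ref{step} and its proof, this takes time $O(|\log h|^3)$, and $\int|\nabla H|^2\dd t\le C$. So It\^o's formula gives
\begin{equation}\label{moments}
|\EE Y|\le C\sigma^2h^{2\varkappa-1},\qquad\EE Y^2=(2D_0+o(1))\sigma^2,\qquad Y/\sigma\text{ is sub-Gaussian},
\end{equation}
where $o(1)$ refers to $h\to0$ and $w\to\infty$. Outside an event of probability $O(e^{-w})$ plus a negligible term, all steps of the turn have $\zeta\ge\sigma$ and the next position is $P(h)+Y$. On that event, Lemma \ref{step}(c) bounds the next position, if any, by $Ch$ plus $\sigma$ times a sub-Gaussian variable.

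{\bf Step 3. Barriers.} Let $\mathcal DF$ be the mean increment of $F$ in one turn, with $F=0$ once the observation has ended. For $\ell'\le\ell$ put
\[
F_\pm(h)=h\pm\big(\sqrt{\sigma h}-h(h/\ell')^\varkappa\big).
\]
Extend $F_\pm$ by $0$ for $h\le0$ and by a constant for $h\ge2\ep_0\ell'$. For $M\sigma\le h\le\ep_0\ell'$ we have $|P(h)-h|+|\EE Y|\le C\sigma^2h^{-1}(h/\ell')^{2\varkappa}$, while
\[
\pm\sigma^2F_\pm''\le-c_0\big(\sigma w^{-3/2}+\sigma^2h^{-1}(h/\ell')^\varkappa\big).
\]
The third-order Taylor term and the exceptional event contribute $O(\sigma w^{-2})$. For large $M$ and small $\ep_0$ we conclude that, in this range,
\begin{equation}\label{barrier}
\pm\mathcal DF_\pm\le-c_0\sigma^2h^{-1}(h/\ell')^\varkappa .
\end{equation}

Optional stopping for $F_+$ with $\ell'=y/\ep_0$ gives the first two bounds in (a), up to the first visit to $\{h\le M\sigma\}$. From that set the observation ends at the next step with probability at least $c_0$, and the positive part of the next position has mean $O(\sigma)$. Summing over the visits proves these two bounds. For the third take $\ell'=1$ and use $|\log h|^3\le C\delta^{1/2}h^{\varkappa-1}$.

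For (b) take $\ell'=\ell$. The overshoot at $\ep\ell$ is $O(\sigma L^C)$, up to negligible probability. So the two barriers and (a) show that, for $1\le w\le\ep\ell/\sigma$, the probability in (b) is
\[
\frac{\sigma w}{\ep\ell}\big(1+O(w^{-1/2}+\ep^\varkappa)+o(1)\big).
\]
Apply this at the first position above $M'\sigma$. The number of turns needed has geometric tails. By Lemma \ref{step}, the mean of that position divided by $\sigma$, counted as $0$ if the observation has ended, converges locally uniformly to a continuous function $V_{M'}(w)>0$. Letting $\ep\to0$ shows that $V_{M''}/V_{M'}=1+O(M'^{-1/2})$ for $M''>M'$. Thus $V=\lim V_{M'}$ exists, and (b) holds.

{\bf Step 4. Proof of (c).} By \eqref{moments}, the chain $h/\ell$ with time step $\sigma^2/\ell^2$ converges, on compact subsets of $(0,\infty)$, to the diffusion with generator $D_0\partial_y^2+d'y^\nu\partial_y$. Here $d'$ is a positive multiple of $d$. Near $0$ the chain is controlled by (a).

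For $M\ell\le h\le\delta$ take $F=(h/\ell)^{(1-\nu)/2}$. The term $F'(h)(P(h)-h)$ dominates $\mathcal DF$. So $\mathcal DF\ge c_0\sigma^2/\ell^2$ in type III, and $\mathcal DF\le-c_0\sigma^2/\ell^2$ in type IV. Hence the chain leaves $[M\ell,\delta]$ after $O(\ell^2/\sigma^2)$ turns on average. In type IV, the probability of coming down from $M'\ell$ to $M\ell$ tends to $0$ as $M'\to\infty$.

Together these facts bound the mean number of turns by $C\ell^2/\sigma^2$ from every starting point. The number of turns therefore has exponential tails on this scale. Now start from $(\ep+o(1))\ell$. In type III, $\sigma^2/\ell^2$ times the mean number of turns converges to the mean time $\Theta(\ep)$ that the diffusion needs to hit $0$. In type IV, the escape probability converges to the probability $\Theta(\ep)$ that it never hits $0$. With $J=\int_0^\infty\exp(-|d'|y^{\nu+1}/((\nu+1)D_0))\,\dd y$, we have $\Theta'(0)=J/D_0$ and $\Theta'(0)=1/J$, respectively. Combining this with (a) and (b), and letting $\ep\to0$, gives the asymptotics and the remaining bound.

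Finally, (a) bounds the mean number of turns below $\ep\ell$ by $C(1+w^+)\ep\ell/\sigma$. In type III, the probability of climbing from $\ep_0\ell$ to $\ell/\ep$ tends to $0$ with $\ep$. This proves the last assertion of (c).
\end{proof}

\subsection{Exact orders of the transitions}
An \emph{order} is a function $r=\sigma^{\theta_1}L^{\theta_2}$. Any two orders are comparable. In the next definition, states range over $[-L^{3/4},L^{3/4}]$.

\begin{definition}
A family of functions $f\ge0$ is \emph{regular of order $r$} if $f\le Cr(1+|w|)$ and $f/r$ converges locally uniformly to a positive continuous function. A family of kernels $Q$ is regular of order $r$ if $\int(1+w'^2)Q(w,\dd w')\le Cr$ and, whenever $w_\sigma\to w$, the measure $Q(w_\sigma,\cdot)/r$ converges weakly to a measure that depends only on $w$ and is equivalent to Lebesgue measure.
\end{definition}

Sums of regular families are regular, with the largest of the orders. Compositions $QQ'$ and $Qf$ are regular, with the product of the orders.

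\begin{lemma}\label{runs}
{\rm(a)} Each $Q_{\la\la'}$ is regular or negligible. The probability of failure in a run is negligible.

{\rm(b)} Fix a label and one of its two corners. On the event that the marked step takes this corner, the run has the following properties, as functions of the state $w$.
\begin{center}
\begin{tabular}{c|l|l}
type&probability of escape&mean slow time\\\hline
{\rm I}&$0$&regular of order $\sigma^2L$\\
{\rm II}&regular of order $1$&$O(\sigma^2L^4)$\\
{\rm III}&$0$&regular of order $\sigma\ell L$\\
{\rm IV}&regular of order $\sigma/\ell$&$O(\sigma\ell L(1+|w|))$\\
{\rm V}&$0$&$O(\sigma\delta^{1/2}(1+|w|))$
\end{tabular}
\end{center}
In type {\rm V}, the probability of reaching $\{H=\delta\}$ is $\delta^{-1}$ times a regular function of order $\sigma$, up to a factor that tends to $1$ as $\sigma\to0$ and then $\delta\to0$. In types {\rm I} and {\rm III}, the mean occupation measure in slow time, divided by its order, converges locally uniformly in $w$ to a measure carried by the saddles. None of the limits in {\rm(a)} and {\rm(b)} depends on $\delta$.

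{\rm(c)} At any stopping time in a run, the mean remaining slow time is at most $C\delta^{3/2}+o(1)$.
\end{lemma}

\begin{proof}
The initial step is conditioned on an event of probability at least $e^{-CL^{3/2}}$. So Lemma \ref{step}(a) holds for it with a negligible error, and with $w+\xi^0$ conditioned to lie in the interval of the label. The density $\phi_w$ of this conditioned Gaussian is positive at $0$, and it is bounded on $[-\frac12,\frac12]$ uniformly in $w$. We first consider the event that the next marked step is step $j$.

{\it Case 1: step $j$ is forced, or $R_j=1$.} By Lemma \ref{step}, the variables $\zeta_i/\sigma^{R_i}$ for $i<j$, together with $z_j/\sigma$ and $\zeta_j/\sigma$, converge jointly in law. In the limit the event has positive probability, and $z_j/\sigma$ has a positive density on it. By \eqref{wbound}, the contribution is regular of order $1$.

{\it Case 2: step $j$ is not forced, $R_j<1$, and $R_i>R_j$ for some $1\le i<j$.} In a cell this includes all $j>n$ with $R_j<1$. Take the largest such $i$; then $j-i$ is bounded. Since $\zeta_i\ge\sigma$, Lemma \ref{step}(c) gives $\zeta_k\ge c_0\sigma^{R_k/R_i}\gg\sigma L$ for $i<k\le j$. So step $j$ is not marked.

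{\it Case 3: step $j$ is not forced, $R_j<1$, and $R_i\le R_j$ for $1\le i<j$.} As in Case 2, a mark requires $|\zeta_0|\le\sigma/2$. Write $|\zeta_0|=t\sigma^{1/R_j}$ and $r=\sigma^{1/R_j-1}$. Up to a negligible measure, the law of $t$ in this range is at most $Cr\,\dd t$, and it equals $r(\phi_w(0)+o(1))\dd t$ on bounded sets. For fixed $t$, the variables $\zeta_i/\sigma^{R_i/R_j}$ and $z_j/\sigma$ converge as in Case 1. For large $t$, a mark at step $j$ requires one of $\xi_1,\dots,\xi_j,\eta_0,\dots,\eta_{j-1}$ to exceed $t^{R_j/2}$ in absolute value. With \eqref{wbound}, this bounds the conditional mean of $1+w'^2$ on the event by $C(1+t)^{-2}$. By dominated convergence the contribution is regular of order
\begin{equation}\label{rare}
\sigma^{1/R_j-1}.
\end{equation}

Infinitely many $j$ contribute only if $R_n=1$. If $\kappa\ne1$, the positions $\sigma w_k$ after successive turns satisfy $w_{k+1}=(\kappa+o(1))w_k$ plus a sub-Gaussian term. They decrease or increase geometrically above a fixed level, and below that level a mark has probability at least $c_0$. If $\kappa<1$, the number of turns thus has mean $O(\log(2+|w|))$ and geometric tails. If $\kappa>1$, it has mean $O(L)$, and the escape probability has a positive limit.

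Two facts follow. The probability of a mark after more than $k$ turns tends to $0$ as $k\to\infty$, uniformly for small $\sigma$ and bounded $w$. Also, for $1\le m\le L^2$, the mean number of turns that start below $m\sigma$ is $O(m^2)$, uniformly in $w$. For $\kappa=1$ both facts follow from Lemma \ref{parab}(a) with $y=Cm\sigma$. A turn from $\sigma w_k$ contains a mark with probability $O(e^{-w_k})$, up to a negligible term. So \eqref{wbound} and the Cauchy--Schwarz inequality bound the second moment of $w'$ uniformly. The sum over $j$ is therefore regular. Since the mean number of steps is at most a power of $1/\sigma$, failure is negligible. This proves (a).

In the other cases of type II only finitely many steps can be marked, and with a positive limiting probability none is. The process then escapes within $O(L)$ steps.

In type I, Lemma \ref{step}(b) shows that a step with $|\zeta|$ comparable to $\sigma^R$ lasts $(R+o(1))L/\alpha$. All but a bounded part of this time is spent in any given neighborhood of the saddle. The durations divided by $L$ are uniformly integrable, because $\PP(|\zeta|\le t\sigma)\le Ct$ up to a negligible term. This proves (b) for type I.

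For types III--V apply Lemma \ref{parab} after the first turn. In type III, a turn with $h$ comparable to $\ell$ spends the time $(R_j+o(1))|\log\ell|/\alpha$ at the saddle of $s_j$, and every turn has mean duration $O(L)$. This proves (b). Part (c) follows from the same bounds, since a step lasts at most $2L^3$.
\end{proof}

\subsection{Construction of the vertices}

\begin{lemma}\label{green}
Let $Q$ be a substochastic kernel, regular or negligible, such that $e=1-Q1$ is regular of order $r$. Let $G=\sum_{k\ge0}Q^k$. If $Q'$, $Q''$ and $f$ are regular, then so are $Q'GQ''$ and $Q'Gf$. The factor $G$ contributes $1/r$ to the order.
\end{lemma}

\begin{proof}
Choose $M$ with $Q(w,\{|w'|>M\})\le1/4$. Either $e(w)\ge1/2$ or $Q(w,[-M,M])\ge1/4$. Hence $e+Qe\ge c_0r$. Since $Ge\le1$, we get $G1\le C/r$, and then $Ge=1$.

For $w_\sigma\to w$, the measures $\pi_\sigma=rG(w_\sigma,\cdot)$ satisfy $\pi_\sigma=r\delta_{w_\sigma}+\pi_\sigma Q$. So they have bounded mass and bounded second moments. Any limit satisfies $\pi=r_0\delta_w+\pi Q_0$ and $\pi(e_0)=1$, where $r_0$, $Q_0$ and $e_0$ are the limits of $r$, $Q$ and $e/r$. If $r_0=1$, then $Q_0^21\le1-c_0$, and $\pi$ is unique. If $r_0=0$, then $Q_0$ is stochastic and its rows are mutually equivalent. It has at most one invariant probability, so again $\pi$ is unique. Thus $\pi_\sigma$ converges to a nonzero limit, and the lemma follows.
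\end{proof}

Assign to the types I--V the orders $\sigma^2L$, $\sigma^2L^4$, $\sigma\ell L$, $\sigma\ell L$ and $\sigma$. The \emph{weight} $\omega_\la$ of a label is the larger of the orders of its two corners. Call $\la^*$ \emph{removable} if $\omega_{\la^*}$ is of smaller order than
\[
\sum_{\la\ne\la^*}Q_{\la^*\la}1+(\text{probability of escape from }\la^*).
\]
For fixed $\delta$, the remaining part of $1-Q_{\la^*\la^*}1$ is $O(\omega_{\la^*}(1+|w|))$. So Lemma \ref{green} applies to $Q_{\la^*\la^*}$. Removing $\la^*$ means observing the chain only at the other labels. This replaces the kernels, and the means $f_\la$ of all quantities that add up over runs, by
\begin{equation}\label{elim}
Q_{\la\la'}+Q_{\la\la^*}GQ_{\la^*\la'}\qquad\text{and}\qquad f_\la+Q_{\la\la^*}Gf_{\la^*}.
\end{equation}
We update the weights by the same rule, keeping only their orders. Regularity is preserved, and the weights still tend to $0$.

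Remove labels, in some fixed sequence, until none is removable. The remaining labels are the \emph{vertices}. An \emph{excursion} from $v$ is a run of the final chain, whose kernels we again denote by $Q_{vv'}$. The construction has three consequences.
\begin{itemize}
\item[(E1)] An excursion from $(v,w)$ has mean slow time $O(\omega_v(1+|w|))$. The same bound holds for the probability that it escapes or ends at another vertex. It reaches $\{H=\delta\}$ in a periodic cell with probability $O(\omega_v(1+|w|)/\delta)$.
\item[(E2)] From any label, the mean slow time until the next vertex or stop tends to $0$, uniformly in the state. So does the probability of a stop other than an escape. Also $Q_{vv}1\to1$ uniformly.
\item[(E3)] Some corner of type I, III or V contributes to $\omega_v$ at its full order.
\end{itemize}
For (E2), note that the original quantities of order $o(1)$ are bounded by a positive power of $\sigma$. The terms added in \eqref{elim} are bounded by their orders uniformly in $w$. For (E3), note that a corner of type II or IV contributes less to the weight than to the escape probability, and the latter is $O(\omega_v)$.

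The kernel $Q_{vv}$ converges to a stochastic kernel with a unique invariant probability $\pi_v$. Divide each of the following quantities by $\omega_v$, let $\sigma\to0$, and integrate against $\pi_v$:
\begin{itemize}
\item the probability of ending at $v'\ne v$, which gives $q_{vv'}$;
\item the probability of escape, which gives $k_v$;
\item the occupation measure from types I and III, which gives $\sum_pm_{vp}\delta_p$;
\item $\delta$ times the probability of reaching $\{H=\delta\}$ in the periodic cell $j$, which gives $\gamma_{vj}$ as $\delta\to0$.
\end{itemize}
We attach $j$ to $v$, with $\gamma_j=\gamma_{vj}$, if $\gamma_{vj}>0$. By (E3), $\sum_pm_{vp}+\sum_j\gamma_{vj}>0$.

\begin{proof}[Proof of Proposition \ref{net}]
Let $U_v(w)$ be the mean of $u_A$ at the end of a marked step with label $v$ and state $w$. By \eqref{dynkin},
\begin{equation}\label{renew}
U_v=\sum_{v'}Q_{vv'}U_{v'}+\EE[u_A(X_{\rm stop});\text{ the excursion is stopped}]+\sigma^2\EE\int f_A(X_t)\,\dd t,
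\end{equation}
where the integral is over the excursion.

{\bf Step 1.} Start $X$ from two points $\sigma w$ and $\sigma w'$ of a section. By Girsanov's theorem, the laws of the paths after a short fixed time differ by $O(|w-w'|)+o(1)$ in total variation. So a subsequence of $U_v$ converges locally uniformly. By (E2), $U_v=Q_{vv}U_v+o(1)$ uniformly. The limit is thus a bounded continuous harmonic function of the limiting kernel, and hence a constant $u_v$. The same identity now shows that $U_v\to u_v$ uniformly.

{\bf Step 2.} Let $T_*$ be the first time in an excursion from $(v,w)$ at which $|u_A(X)-u_v|\ge\delta^{1/4}$. Let $\mathcal B$ be the event that this excursion or the next does not end at $v$. By (E1), $\PP(\mathcal B)\le C\omega_v(1+|w|)/\delta$. Apply \eqref{dynkin} from $T_*$ to the end of the next excursion. By Step 1, (E2) and Lemma \ref{runs}(c),
\[
\delta^{1/4}\le\PP(\mathcal B\mid\mathcal F_{T_*})+C\delta^{3/2}+o(1)
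\]
if $T_*$ occurs. Hence
\begin{equation}\label{star}
\PP(T_*\text{ occurs})\le C\omega_v(1+|w|)\delta^{-5/4}.
\end{equation}
The mean slow time after $T_*$ is $O(\delta^{3/2})$. So in $f_A$ in \eqref{renew} we may replace $u_A$ by $u_v$, with an error $O(\omega_v(1+|w|)\delta^{1/4})$.

If $\gamma_{vj}>0$, an excursion from $(v,0)$ reaches $\{H=\delta'\}$ in cell $j$ with probability at least $c_0\omega_v/\delta'$. For small $\delta'$ this exceeds the bound \eqref{star}. Lemma \ref{aver} then gives $|u_j(\delta')-u_v|\le\delta^{1/4}$. Therefore $u_j(0)=u_v$.

{\bf Step 3.} Let $\hat Q=Q_{vv}+(1-Q_{vv}1)\delta_0$ and $\hat\pi=N^{-1}\sum_{i<N}\hat Q^i(0,\cdot)$, with $N=\lceil\sigma^{-3}\rceil$. Then $\hat\pi\to\pi_v$ with bounded second moments, and $\hat\pi(U_v-\hat QU_v)=O(1/N)=o(\omega_v)$. By \eqref{renew},
\[
U_v-\hat QU_v=\sum_{v'\ne v}Q_{vv'}\big(U_{v'}-U_v(0)\big)+\EE[u_A(X_{\rm stop})-U_v(0);\text{ stopped}]+\sigma^2\EE\int f_A\,\dd t .
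\]
Integrate against $\hat\pi$, divide by $\omega_v$, and let $\sigma\to0$. The escape points approach compact subsets of $\mathcal E(\K)$. The slow time from types II and IV is $o(\omega_v)$, and that from type V is $O(\omega_v\delta^{1/2})$. For some $\theta_v\in[0,\theta(\K)]$ we obtain
\begin{multline*}
\sum_{v'}q_{vv'}(u_{v'}-u_v)+k_v(\theta_v-u_v)+\sum_{j\sim v}(\gamma_j+o(1))\frac{u_j(\delta)-u_v}{\delta}\\
+\sum_pm_{vp}\big(g+(\mu-c(p))u_v\big)=O(\delta^{1/4}),
\end{multline*}
where $o(1)$ refers to $\delta\to0$. Letting $\delta\to0$ gives \eqref{vertexg}. If a cell is attached to several vertices, their values agree by Step 2. We then merge these vertices and add their equations.

{\bf Step 4.} Start at a point $z\to0$ of a section. Wait until the process is stopped or a step starts with $|z|\le\sigma L^{3/4}$, and regard that step as marked, with interval $\R$. Until then, up to negligible probability, the process follows a chain of corners. In a cell that is not parabolic this takes $O(L)$ turns, since the position changes geometrically. In a parabolic cell Lemma \ref{parab} applies from the first tight corner on. So the mean slow time is at most $C\delta^{3/2}+o(1)$, and a stop other than an escape has probability $o(1)$.

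By (E2), Step 1 and \eqref{dynkin}, the asserted bound for $\bar u$ holds where the sections meet the stable branches. By monotonicity along orbits it holds on all edges. Finally, the proof of Lemma \ref{step} applies to starting points that tend to a saddle. Such a process leaves along an unstable branch within time $2L^3$, with probability tending to $1$. So the bound holds at the saddles too.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}\label{S6}

By a \emph{supersolution} for $\mu$ on $\K$ we mean a bounded $u\ge0$ that satisfies \eqref{edgeg} with some $g\ge0$, the Neumann conditions, the conditions $u_j(0)=u_v$, and \eqref{vertex} with $\mu$ in place of $\Lambda$ and $\ge$ in place of $=$.

\begin{lemma}\label{compare}
Let $\phi$ be a nonzero nonnegative solution of the limit problem for $\Lambda$. Let $u$ be a supersolution for $\mu$ that is positive wherever $\phi$ is. Then $\mu\le\Lambda$. Consequently, the set $\Sigma$ of all such $\Lambda$, over all components of type {\rm(iii)}, is finite.
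\end{lemma}

\begin{proof}
Suppose $\mu>\Lambda$. In each annulus $\phi$ is positive or identically zero. Where it is positive, put $S=\exp\int B/D$ and $\mathcal W=S(\phi'u-\phi u')$. Then
\[
\mathcal W'=\frac{ST}{D}\,\phi\,\big((\mu-\Lambda)u+g\big)>0,\qquad(\phi/u)'=\frac{\mathcal W}{Su^2}.
\]
At a center, the function $H$ in the proof of Lemma \ref{source} gives $B/D=1/h+O(1)$. So $S$ is comparable to $h$, and boundedness forces $S\phi'\to0$ and $Su'\to0$. All other ends are regular, by \eqref{coef} in the case of a cell. Hence $\mathcal W\ge0$ at a center, at a Neumann end, and at an end where $\phi=0$. From such an end, $\phi/u$ increases strictly across the whole annulus. In particular, the two ends cannot both be of this kind.

It follows that $\phi/u$ attains its maximum over $\{\phi>0\}$ at a vertex $v$. There $\mathcal W<0$ in every attached cell, and $\phi_{v'}u_v\le u_{v'}\phi_v$ for all $v'$. The two vertex conditions give
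\[
\sum_{j\sim v}\gamma_j(\phi_j'u_j-\phi_ju_j')(0)+\sum_{v'}q_{vv'}(\phi_{v'}u_v-u_{v'}\phi_v)\ge(\mu-\Lambda)\phi_vu_v\sum_pm_{vp}.
\]
This is impossible, because $v$ has an attached cell or $\sum_pm_{vp}>0$.

Finally, two solutions with the same positivity set have the same $\Lambda$, and there are only finitely many such sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Lambda_*=\min_i\Lambda(\K_i)$. We first prove the following claim.

\smallskip
{\it If $g=0$ and $\max u_A=1$, then $\mu\in\Sigma$, or $\mu\ge\Lambda(\K)$ for some $\K$ of type {\rm(i)} or {\rm(ii)}.}
\smallskip

By \eqref{mono} and Lemma \ref{order}, there is a component $\K$ with $\bar u\not\equiv0$ on $\K$ and $\theta(\K)=0$. Lemmas \ref{source} and \ref{cycle} exclude type (iv). Lemma \ref{attr} settles types (i) and (ii).

In type (iii), let $u=(u_j,u_v)$ be the limit given by Lemma \ref{aver} and Proposition \ref{net}. By the bounds on $\bar u$ in Lemmas \ref{source}, \ref{cycle} and Proposition \ref{net}, $u\ne0$. It satisfies the limit problem for $\mu$, except perhaps the Dirichlet conditions at unattached cells.

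By the Jordan curve theorem, the incidence graph of the nodes and annuli of $\K$ is a tree. Cut it at the unattached cells, and orient each cut from the annulus to the network. Choose a piece on which $u\neq0$ and from which no other such piece can be reached. At each cut leading out of this piece, all $u_v$ of the network vanish. So $\bar u=0$ on that network, and $u_j(0)=0$. Extending $u$ by zero outside the piece gives $\mu\in\Sigma$. The claim is proved.

{\bf Lower bound estimate.} Apply the claim to the principal eigenfunctions, with $\mu_A=\lambda(A)$. This gives $\liminf\lambda(A)\ge\Lambda_*$.

{\bf Upper bound estimate.} Suppose that $\lambda(A)\to\lambda_\infty>\Lambda_*$ along a sequence. Choose $\mu\in(\Lambda_*,\lambda_\infty)\setminus\Sigma$. By Lemma \ref{attr}, $\mu<\Lambda(\K)$ for all $\K$ of types (i) and (ii). For large $A$ we have $\mu<\lambda(A)$. So the Neumann problem
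\[
-\Delta\psi_A-A\bb\cdot\nabla\psi_A+(c-\mu)\psi_A=1
\]
has a solution, and $\psi_A\ge(1+\|c-\mu\|_\infty)^{-1}$ by the maximum principle. If $\max\psi_A$ were unbounded, then $\psi_A/\max\psi_A$ would contradict the claim. Hence we may take $u_A=\psi_A/C$. Its limit is a positive supersolution for $\mu$ on each component of type (iii). Lemma \ref{compare} gives $\mu\le\Lambda(\K)$ for these components too. Thus $\mu\le\Lambda_*$, a contradiction.
\end{proof}

\section{\bf Discussions on the degenerate case}\label{S7}

We first show that (H3) is not needed for the homoclinic components of \cite{LLZ}.

\begin{proposition}\label{flat}
Theorem \ref{main} remains true if {\rm(H3)} is dropped for those components $\K\subset\Omega$ that are networks with a single saddle $p$. For them $\Lambda(\K)=c(p)$ if $\K$ consists of two loops and its three cells are stable, and $\Lambda(\K)=+\infty$ otherwise.
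\end{proposition}

\begin{proof}
In the first case Lemma \ref{attr} applies. In the second there is a leaving branch or an unstable cell, and we must show that $\bar u\le\theta(\K)$ on $\K$. If $\rho_p\neq1$, no cell is parabolic and Proposition \ref{explicit} applies.

Let $\rho_p=1$. In a parabolic cell, Step 1 of the proof of Lemma \ref{parab} gives $P(h)-h=O(h^{1+c_0})$. So the first two bounds of Lemma \ref{parab}(a) hold with $\ell=\sigma^{2/(2+c_0)}$, and Lemma \ref{runs}(a) remains valid. The labels that occur communicate by transitions of order $1$.

The functions $F_\pm$ with $\ell'=1$ are increasing. Therefore \eqref{barrier} holds up to the level $\delta$, for $F_+$ in a stable parabolic cell and for $F_-$ in an unstable one. In a stable cell, a run thus has mean slow time $O(\sigma\delta^{1/2}(1+|w|))$. In an unstable cell, its escape probability $q$ is at least $c_0\sigma/\delta$ for bounded $w$, and its mean slow time is at most $C\delta^{1/2}(\delta q+\sigma)$. So the process escapes after $O(\delta/\sigma)$ runs on average, in mean slow time $O(\delta^{3/2})$. We conclude as in Step 4 of the proof of Proposition \ref{net}.
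\end{proof}

With two saddles, infinitely flat cells can take turns holding the mass.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $H=\frac12x_2^2+(x_1^3-3x_1)^2-4$, $\Omega=\{H<1\}$ and $p_\pm=(\pm1,0)$. For a smooth function $G$ with $G=O(H^3)$ and $GH>0$ where $H\ne0$, put
\[
\bb_G=(-\partial_{x_2}H,\partial_{x_1}H)-G\nabla H .
\]
Along orbits $\dot H=-G|\nabla H|^2$. So $\bb_G$ points inward and has no closed orbit. Its fixed points are three hyperbolic sources and the saddles $p_\pm$, for which $\rho=1$. The network $\{H=0\}$ has four stable cells: a left lobe, a middle lobe, a right lobe, and the outside.

Let $\chi_k(x_1)\ge0$ be smooth and vanish exactly where $(-1)^kx_1\ge0$. Put
\[
G^{(k)}=H^{2k+1}(\chi_k+H^2),\qquad p_k=((-1)^k,0).
\]
Suppose that $G=G^{(k)}$ near $\{H=0\}$. In one turn $H$ changes by $-\oint G|\nabla H|^2\dd t$. So (H3) holds, with $\nu=2k+3$ in the side lobe at $p_k$ and $\nu=2k+1$ in the other cells. By Theorem \ref{main} and Proposition \ref{explicit}(ii)(b), $\lambda(A)\to c(p_k)$.

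Let $0\le\psi\le1$ be a cut-off function equal to $1$ near $0$. Define $G_1=G^{(1)}$ and
\[
G_{k+1}=G_k+\psi(H/\delta_k)\big(G^{(k+1)}-G^{(k)}\big),
\]
where $\delta_k$ is chosen as follows. Given $G_k$, first pick $A_k\ge k$ with $|\lambda(A_k)-c(p_k)|<1/k$ for the field $\bb_{G_k}$. Note that $\|G_{k+1}-G_k\|_{C^{2k}}=O(\delta_k)$, and that $\lambda(A)$ depends continuously on the drift for fixed $A$. Now take $\delta_k\le2^{-k}$ so small that $G_k=G^{(k)}$ on the support of $\psi(H/\delta_k)$, that this norm is at most $2^{-k}$, and that the inequalities at $A_1,\dots,A_k$ persist.

The functions $G_k$ converge in $C^\infty$ to an admissible $G$. For $\bb_G$ we have $|\lambda(A_k)-c(p_k)|\le1/k$ for all $k$.
\end{proof}

\begin{remark}
For analytic data, the only remaining restriction is (H1). It excludes fixed points that are both degenerate and not asymptotically stable, and in particular curves of fixed points. We do not know whether $\lambda(A)$ converges for every real-analytic planar drift.
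\end{remark}

\appendix
\section{Proof of Corollary \ref{analytic}}

We use the theorem of Dulac and Ilyashenko on hyperbolic polycycles \cite[Section 24]{IY}. For an analytic field, the return map of a polycycle whose fixed points are hyperbolic saddles has an asymptotic expansion
\[
\kappa h^{\nu_0}+\sum_{i\ge1}h^{\nu_i}P_i(\log h),\qquad0<\nu_0<\nu_1<\cdots,
\]
with $\kappa>0$ and polynomials $P_i$. If this expansion equals $h$, the return map is the identity. This gives (H3).

The first half of (H2) follows from analyticity. Suppose the second half fails, and choose closed orbits in infinitely many different components. A subsequence converges to a fixed point, a closed orbit or a polycycle of $\bb$ in $\overline\Omega$ \cite[Chapter 2]{R}. The limit contains no asymptotically stable fixed point. By (H1), it is therefore a fixed point with nonzero imaginary eigenvalues, a closed orbit, or a hyperbolic polycycle. In the first two cases the return map is analytic, and in the third the theorem above applies. Its fixed points accumulate at $0$, so it is the identity. Then the annuli between consecutive chosen orbits are filled by closed orbits. All but finitely many of these annuli lie in $\Omega$, since $\partial\Omega$ has finitely many components. This contradicts the choice of the orbits. \qed

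\section{Proofs of Propositions \ref{explicit} and \ref{example}}

\begin{proof}[Proof of Proposition \ref{explicit}]
In (i), every label has a corner of type II. Its escape probability has order $1$, so it is always removable.

In (ii), a marked step can take either corner, and the following step is marked with probability of order $1$, since $R_1\ge1$. Every label that occurs arises in this way. By strong connectivity, these labels communicate by transitions of order $1$. So all but one can be removed, and every factor $G$ in \eqref{elim} has order $1$. The weight and the escape probability of the last label then have the largest orders found among all corners. A leaving branch or an unstable cell gives an escape probability of order $1$ or $\sigma/\ell$. This exceeds every weight, so no vertex remains. Otherwise there is no escape and one vertex remains. The order $\sigma$ of periodic cells dominates $\sigma\ell L$, and $\sigma\ell L$ dominates $\sigma^2L$. This gives the assertions on attachments, and the first assertion of (a).

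The scale $\ell$ increases with $\nu$, and all $R_j=1$ in a parabolic cell. This gives $m_{vp}=n_p/\alpha_p$ up to a common factor. If all $\rho_p>1$, every step is forced, and the limiting states are centered Gaussians. Each corner is then taken with probability $1/2$. The resulting walk on the edges is doubly stochastic, so all saddles are visited equally often. This proves (b).

Finally let all cells be periodic. Then all $\rho_p=1$, and the product of the factors $\kappa_s$ around each cell is $1$. The cells are the faces of the planar graph $\N$, so they generate its cycles. We can therefore rescale the coordinates on the sections so that all $\kappa_s=1$. This is the stated scaling of $H$.

By Lemma \ref{step}, in the limit each step adds a Gaussian to $w$, permutes the half-lines, and adds another Gaussian. So Lebesgue measure is invariant for this recurrent chain. The occupation measure of an excursion started from $\pi_v$ is thus a multiple of it. In particular, the mean number of turns that start in $[M,2M]$ is the same in every cell.

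In cell $j$, the turns form a centered random walk with variance $2D_j(0+)$. As $M\to\infty$, it reaches $M$ with probability asymptotic to a common multiple of $\gamma_j/M$, by Step 3 of the proof of Lemma \ref{parab}. From there, the mean number of turns in $[M,2M]$ is asymptotic to $M^2/D_j(0+)$, by Brownian approximation. Hence $\gamma_j/D_j(0+)$ does not depend on $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
On $\partial\Omega$ we have $\bb\cdot x=-3x_1$ and $\bb\cdot(-x_2,x_1)=(3+4a)x_2$. So the only boundary fixed point is $(-2,0)$, and it is nondegenerate and stable. The function $|x_2|^{2/a}(1-|x|^2)$ is a first integral. The components of $\mathcal R$ are $(-2,0)$ and the closed unit disc.

The diameter ends at $(1,0)$, where $\rho=2/a$. The two half circles end at $(-1,0)$, where $\rho=a/2$ and one branch is leaving. Every label on a half circle has a corner of type II. We remove these labels first.

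If $a\le2$, the labels on the diameter lead to those on the half circles with probability of order $1$. They inherit an escape probability of order $1$, and no vertex remains.

If $a>2$, both corners on the diameter are of type V, so the weight is $\sigma$. By \eqref{rare}, the inherited escape probability has order $\sigma^{a/2-1}$. The two unforced labels on the diameter communicate at order $1$, and all other labels are removable. So no vertex remains if $a<4$. One vertex remains if $a\ge4$, with $k_v>0$ for $a=4$ and $k_v=0$ for $a>4$. Both cells are attached to it, with equal coefficients by symmetry. Theorem \ref{main} gives the result.
\end{proof}

\end{document}
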